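\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\sS}{\mathbb S}
\newcommand{\sB}{\mathbb B}
\newcommand{\sX}{\mathbb X}
\newcommand{\sY}{\mathbb Y}
\newcommand{\sH}{\mathbb H}
\newcommand{\mA}{\mathbf A}
\newcommand{\mB}{\mathbf B}
\newcommand{\mI}{\mathbf I}
\newcommand{\mP}{\mathbf P}
\newcommand{\mQ}{\mathbf Q}
\newcommand{\mS}{\mathbf S}
\newcommand{\mT}{\mathbf T}
\newcommand{\mU}{\mathbf U}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
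\newcommand{\cT}{\mathcal T}
\newcommand{\wo}{w^\sharp}
\newcommand{\xo}{x^\sharp}
\newcommand{\yo}{y^\sharp}
\newcommand{\ii}{\mathrm i}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\prox}{prox}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\diag}{diag}

\title{Optimal Last-Iterate Exponents for the Stochastic Primal-Dual\\
Hybrid Gradient Algorithm with Arbitrary Sampling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove convergence rates for the last iterate of the stochastic primal-dual
hybrid gradient algorithm of Chambolle, Ehrhardt, Richt\'arik and Sch\"onlieb on
general convex-concave saddle point problems. The sampling is arbitrary and the
step size condition is the original one. After $K$ iterations the expected
Bregman distance to a saddle point is $O(K^{-1/2})$ and the expected partial
primal-dual gap is $O(K^{-1/4})$. Neither exponent can be improved under these
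hypotheses. In particular, the rate $O(K^{-1/2})$ for the gap of the
deterministic algorithm fails under randomization, even for bilinear problems.
\end{abstract}

\section{Introduction}
Convex problems in imaging and machine learning are often solved in saddle point
form by the primal-dual hybrid gradient algorithm (PDHG) \cite{CP}. When the dual
variable splits into blocks, the stochastic variant SPDHG of Chambolle, Ehrhardt,
Richt\'arik and Sch\"onlieb \cite{CERS} saves work by updating a random subset of
them. Their theorem for the general convex case \cite[Theorem 4.3]{CERS} has two
parts: the Bregman distance from the iterates to a saddle point tends to zero
almost surely, and the \emph{averaged} iterates converge with rate $1/K$. It gives
no rate for the iterates themselves, although these are what one usually
returns.

We supply such rates without adding a hypothesis, and we show that their
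exponents are optimal. For PDHG, last-iterate rates come from the monotonicity of
the fixed point residual. That argument is not available for SPDHG, and we show
that its conclusion is false. We use instead that the distance between the
\emph{laws} of consecutive iterates does not increase.

\paragraph{Related Work}
Alacaoglu, Fercoq and Cevher \cite{AFC} proved almost sure convergence of SPDHG
for serial sampling in finite dimensions, and linear convergence under metric
subregularity. They also noticed that the proof of the ergodic gap estimate in
\cite{CERS} exchanges a supremum and an expectation, and gave a correct proof.
Guti\'errez, Delplancke and Ehrhardt \cite{GDE} obtained almost sure weak
convergence for arbitrary sampling in separable Hilbert spaces, assuming weakly
sequentially continuous proximal operators. The recent doubly stochastic
extension \cite{XL} has an ergodic rate in the general convex case. Last-iterate
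rates are known for other randomized primal-dual algorithms, with varying
parameters \cite{TL}. We know of no earlier one for SPDHG without a regularity
assumption.

The last iterate of PDHG converges with rate $K^{-1/2}$, see Lu and Yang
\cite{LY}, and \cite{GPDO} for the extragradient method. For the randomized
Kaczmarz method, Derezi\'nski and Dong \cite{DD1,DD2} recently showed that the mean
squared residual of the last iterate is $O(1/K)$. Our lower bound shows that the
analogue for SPDHG is false.

Several of our tools are borrowed. The Markov chain form of SPDHG is from
\cite{AFC,GDE}. Our one-step inequality is a rearrangement of those in
\cite{CERS,AFC}, written in a metric that reduces to the one of He and Yuan
\cite{HY} for full sampling. Passing from nonexpansiveness in expectation to
nonexpansiveness in Wasserstein distance is standard, see for instance Hermer,
Luke and Sturm \cite{HLS}.

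\subsection{Contributions}
\paragraph{Last-Iterate Rates}
Under the hypotheses of \cite[Theorem 4.3]{CERS}, the expected Bregman distance is
$O(K^{-1/2})$ and the expected gap is $O(K^{-1/4})$ (Theorem~\ref{thm:main}). The
constants are explicit. The same analysis removes the separability and weak
continuity assumptions from the convergence theorem of \cite{GDE}.

\paragraph{Optimal Exponents}
The exponent $1/2$ is attained (Proposition~\ref{prop:bregman}), and $1/4$ cannot
be replaced by any larger number (Corollary~\ref{cor:opt}).

\paragraph{Separation from the Deterministic Case}
For every $n\ge3$ and however strictly the step size condition is satisfied,
sampling blocks with probability $1/n$ can make the gap of the last iterate
polynomially larger than the deterministic bound (Theorem~\ref{thm:lower} and
Remark~\ref{rem:every}).

\section{General Problem}
We follow the notation of \cite{CERS}. Let $\sX,\sY_1,\dots,\sY_n$ be real Hilbert
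spaces, $\sY=\prod_i\sY_i$, and let $\mA:\sX\to\sY$ be bounded and linear with
blocks $\mA_i$. Let $g$ and $f_i$ be proper, convex and lower semicontinuous, and
put $f(y)=\sum_if_i(y_i)$. The minimization of $\Phi(x)=f(\mA x)+g(x)$ corresponds
to the saddle point problem
\[
 \min_{x\in\sX}\sup_{y\in\sY}\ \Psi(x,y):=\ip{\mA x}{y}-f^*(y)+g(x).
\]
We assume that there is a saddle point $\wo=(\xo,\yo)$. This means that
$q:=(-\mA^*\yo,\mA\xo)$ belongs to $\partial h(\wo)$, where $h(x,y):=g(x)+f^*(y)$.

For $w=(x,y)$ and $\tilde w=(\tilde x,\tilde y)\in\dom h$ define
\[
 \cG(x|\tilde w):=g(x)-g(\tilde x)+\ip{\mA^*\tilde y}{x-\tilde x},\qquad
 \cF_i(y_i|\tilde w):=f_i^*(y_i)-f_i^*(\tilde y_i)-\ip{\mA_i\tilde x}{y_i-\tilde y_i},
\]
and $\cF:=\sum_i\cF_i$. Then
$\cH(w|\tilde w):=\cG(x|\tilde w)+\cF(y|\tilde w)=\Psi(x,\tilde y)-\Psi(\tilde x,y)$.
The \emph{Bregman distance} to $\wo$ and the \emph{partial primal-dual gap} on a
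bounded set $\sB\subset\dom h$ are
\[
 D_h^q(w,\wo):=\cH(w|\wo),\qquad G_\sB(w):=\sup_{\tilde w\in\sB}\cH(w|\tilde w).
\]
Restricting to $\sB\subset\dom h$ loses nothing, since other test points
contribute $-\infty$ when $w\in\dom h$. The terms $\cG(\cdot|\wo)$ and
$\cF_i(\cdot|\wo)$ are nonnegative.

\section{Algorithm}
Let $\sS^{(1)},\sS^{(2)},\dots$ be independent copies of a random set
$\sS\subset\{1,\dots,n\}$ with $p_i:=\mathbb P(i\in\sS)>0$. Put
$\mQ:=\diag(p_i^{-1}\mI)$ and $\underline p:=\min_ip_i$. The step sizes $\mT$ and
$\mS=\diag(\mS_i)$ are bounded, self-adjoint and strongly positive, and
$\prox_g^{\mT}(v)$ is the minimizer of $g+\frac12\|\cdot-v\|^2_{\mT^{-1}}$. Starting
from $w^{(0)}=(x^{(0)},y^{(0)})$ and $\bar y^{(0)}=y^{(0)}$, SPDHG computes
\begin{equation}\label{eq:alg}
\begin{aligned}
 x^{(k+1)}&=\prox^{\mT}_g\bigl(x^{(k)}-\mT\mA^*\bar y^{(k)}\bigr),\\
 y_i^{(k+1)}&=\begin{cases}
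 \prox^{\mS_i}_{f_i^*}\bigl(y_i^{(k)}+\mS_i\mA_ix^{(k+1)}\bigr)&\text{if }i\in\sS^{(k+1)},\\
 y_i^{(k)}&\text{otherwise},\end{cases}\\
 \bar y^{(k+1)}&=y^{(k+1)}+\mQ\bigl(y^{(k+1)}-y^{(k)}\bigr).
\end{aligned}
\end{equation}
We write $w^{(k)}=(x^{(k)},y^{(k)})$. Each iterate takes finitely many values, so no
questions of measurability or integrability arise. Full sampling ($p_i=1$) gives
PDHG.

\section{General Convex Case}
As in \cite{CERS}, the step size condition is expressed by an expected separable
overapproximation (ESO).

\begin{definition}[ESO \cite{RT,CERS}]
The numbers $v_i$ are \emph{ESO parameters} of $\mS^{1/2}\mA\mT^{1/2}$ if
\[
 \E\Bigl\|\sum_{i\in\sS}\mT^{1/2}\mA_i^*\mS_i^{1/2}y_i\Bigr\|^2\le\sum_ip_iv_i\|y_i\|^2
 \qquad\text{for all }y\in\sY.
\]
\end{definition}

For serial sampling ($|\sS|=1$) one may take $v_i=\|\mS_i^{1/2}\mA_i\mT^{1/2}\|^2$.
Let $\|w\|_*^2:=\|x\|^2_{\mT^{-1}}+\|y\|^2_{\mQ\mS^{-1}}$ and
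$\cF^p:=\sum_i(p_i^{-1}-1)\cF_i$, and set
\[
 R:=\|w^{(0)}-\wo\|_*,\qquad R_\sB:=\sup_{\tilde w\in\sB}\|\tilde w-\wo\|_*,\qquad
 \kappa:=\sum_{t\ge0}\max_ip_i(1-p_i)^t.
\]
If all $p_i$ are equal, then $\kappa=1$. In general $\kappa\le2+\log(1/\underline p)$.
Indeed $p(1-p)^t\le1/(t+1)$ for all $p\in(0,1]$, and for $t+1>1/\underline p$ the
maximum is attained at $\underline p$.

\begin{theorem}\label{thm:main}
Let $y^{(0)}\in\dom f^*$, and suppose that for some $\gamma\in(0,1)$ there are ESO
parameters with
\begin{equation}\label{eq:step}
 v_i\le\gamma^2p_i,\qquad i=1,\dots,n.
\end{equation}
Then for every $K\ge2$ the iterates of \eqref{eq:alg} satisfy
\begin{align}
 \E D_h^q(w^{(K)},\wo)&\le\cE_K:=\frac{2(1+\kappa)R^2}{\sqrt{(1-\gamma)K}}
   +\frac{R^2+\cF^p(y^{(0)}|\wo)}{K},\label{eq:A}\\
 \sup_{\tilde w\in\sB}\E\cH(w^{(K)}|\tilde w)&\le\cE_K
   +\frac{7R(R+R_\sB)}{(1-\gamma)\sqrt{\underline pK}},\label{eq:B}\\
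 \E G_\sB(w^{(K)})&\le\cE_K+\frac{9R(R+R_\sB)}{(1-\gamma)^{5/4}K^{1/4}}.\label{eq:C}
\end{align}
Moreover, almost surely $w^{(k)}$ converges weakly to a saddle point.
\end{theorem}

\begin{remark}
Condition \eqref{eq:step} is the condition $v_i<p_i$ of \cite{CERS}. For full
sampling, \eqref{eq:B} recovers the deterministic rate $O(K^{-1/2})$ for the gap.
For random samplings, \eqref{eq:B} and \eqref{eq:C} differ in the order of supremum
and expectation, and Section~\ref{sec:lower} shows that this order changes the
exponent.
\end{remark}

\begin{remark}
If $f$ is Lipschitz, then $\sB=\{\xo\}\times\dom f^*$ is bounded and
$\Phi(x)-\Phi(\xo)\le G_\sB(x,y)$. Thus \eqref{eq:C} also bounds the expected
objective error.
\end{remark}

Replacing $x,y,\mA$ by $\mT^{-1/2}x$, $\mS^{-1/2}y$, $\mS^{1/2}\mA\mT^{1/2}$, we
assume from now on that $\mT=\mI$ and $\mS=\mI$. Let $\mP_\sS$ be the projection onto
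the blocks in $\sS$. Condition \eqref{eq:step} and Jensen's inequality give
\begin{equation}\label{eq:eso}
 \E\|\mA^*\mQ\mP_\sS d\|^2\le\gamma^2\|d\|^2\quad(d\in\sY),\qquad\|\mA\|\le\gamma.
\end{equation}
Hence $W(x,y):=\|x\|^2+2\ip{\mA x}{y}+\|y\|_\mQ^2$ is a squared Hilbert norm with
\begin{equation}\label{eq:W}
 (1-\gamma)\|z\|_*^2\le W(z)\le2\|z\|_*^2.
\end{equation}
For $z=(x,y)$ define $\cT_\sS z:=(x^+,y^+)$ by
\begin{gather*}
 \hat y=\prox_{f^*}(y+\mA x),\qquad d=\hat y-y,\qquad y^+=y+\mP_\sS d,\\
 \xi=\mA^*\mQ\mP_\sS d,\qquad x^+=\prox_g(x-\mA^*y^+-\xi).
\end{gather*}
With $\delta:=x^+-x$ we have
\begin{equation}\label{eq:sub}
 -(\delta+\xi)-\mA^*y^+\in\partial g(x^+),\qquad\mA x-d\in\partial f^*(\hat y).
\end{equation}
The points $z^{(k)}:=(x^{(k+1)},y^{(k)})$ form the Markov chain
$z^{(k+1)}=\cT_{\sS^{(k+1)}}z^{(k)}$. We denote by $d^{(k)}$ and $\hat y^{(k+1)}$ the
values of $d$ and $\hat y$ at $z^{(k)}$, and put
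\[
 u_k:=\E\|z^{(k+1)}-z^{(k)}\|_*^2=\E\|x^{(k+2)}-x^{(k+1)}\|^2+\E\|d^{(k)}\|^2.
\]
The following one-step estimates are proved in the appendix.

\begin{lemma}\label{lem:step}
For all $z,z'\in\sX\times\sY$ and $\tilde w\in\dom h$,
\begin{gather}
 \E\bigl\{W(\cT_\sS z-\tilde w)+2\cG(x^+|\tilde w)+2\cF(\hat y|\tilde w)
 +(1-\gamma)\|\cT_\sS z-z\|_*^2\bigr\}\le W(z-\tilde w),\label{eq:descent}\\
 \E W(\cT_\sS z-\cT_\sS z')\le W(z-z').\label{eq:nonexp}
\end{gather}
Moreover, $W(z^{(0)}-\wo)\le R^2$.
\end{lemma}

Summing \eqref{eq:descent} along the chain with $\tilde w=\wo$ gives
\begin{equation}\label{eq:sum}
 \E W(z^{(k)}-\wo)\le R^2,\qquad
 \sum_{k\ge0}\bigl\{2\E\cF(\hat y^{(k+1)}|\wo)+(1-\gamma)u_k\bigr\}\le R^2.
\end{equation}
The next lemma turns this information about sums into information about each
single iteration.

\begin{lemma}\label{lem:shift}
Let $\epsilon_k:=\sqrt2R/\sqrt{(1-\gamma)(k+1)}$. For all $k\ge0$ and
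$\tilde w\in\dom h$,
\begin{gather}
 \E\cG(x^{(k+2)}|\tilde w)+\E\cF(\hat y^{(k+1)}|\tilde w)+\tfrac{1-\gamma}2u_k
 \le\epsilon_k\bigl(R+\sqrt2\|\tilde w-\wo\|_*\bigr),\label{eq:key}\\
 \|\E d^{(k)}\|\le\epsilon_k/\sqrt{(1-\gamma)\underline p}.\label{eq:mean}
\end{gather}
\end{lemma}

\begin{proof}
By \eqref{eq:sum} there is $j\le k$ with $u_j\le R^2/((1-\gamma)(k+1))$. Draw $k-j$
new independent samples and apply the \emph{same} $k-j$ maps $\cT_\sS$ to $z^{(j)}$
and to $z^{(j+1)}$. The results $Z$ and $Z'$ have the laws of $z^{(k)}$ and
$z^{(k+1)}$. By \eqref{eq:nonexp} and \eqref{eq:W},
\[
 \E W(Z'-Z)\le\E W(z^{(j+1)}-z^{(j)})\le2u_j\le\epsilon_k^2.
\]
The number $N_k:=(\E W(z^{(k)}-\tilde w))^{1/2}$ depends only on the law of
$z^{(k)}$. Minkowski's inequality therefore gives $|N_k-N_{k+1}|\le\epsilon_k$, and so
$N_k^2-N_{k+1}^2\le2\epsilon_kN_k$. By \eqref{eq:sum} and \eqref{eq:W},
$N_k\le R+\sqrt2\|\tilde w-\wo\|_*$. Inserting both bounds into \eqref{eq:descent}
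proves \eqref{eq:key}.

The dual part of $\E(Z'-Z)$ is $\mQ^{-1}\E d^{(k)}$. Hence
$\underline p\|\E d^{(k)}\|^2\le\|\E(Z'-Z)\|_*^2\le\epsilon_k^2/(1-\gamma)$, which is
\eqref{eq:mean}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $\epsilon:=2R/\sqrt{(1-\gamma)K}$. Then $\epsilon_k\le\epsilon$ whenever
$k+1\ge K/2$, and in particular for $k=K-2$ and $k=K-1$.

\emph{Proof of \eqref{eq:A}.} For $\tilde w=\wo$ all terms on the left of
\eqref{eq:key} are nonnegative, so $\E\cG(x^{(K)}|\wo)\le\epsilon R$. Block $i$ is
replaced by $\hat y_i^{(k+1)}$ with probability $p_i$, independently of the past.
Therefore
\[
 \E\cF_i(y_i^{(K)}|\wo)=(1-p_i)^K\cF_i(y_i^{(0)}|\wo)
 +\sum_{k=0}^{K-1}p_i(1-p_i)^{K-1-k}\,\E\cF_i(\hat y_i^{(k+1)}|\wo).
\]
We sum over $i$. Since $(1-p_i)^K\le(p_i^{-1}-1)/K$, the initial terms contribute at
most $\cF^p(y^{(0)}|\wo)/K$. The terms with $k+1<K/2$ have weights at most $2/K$ and
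contribute at most $R^2/K$, by \eqref{eq:sum}. The remaining terms contribute at
most $\kappa\epsilon R$, by \eqref{eq:key}. This proves \eqref{eq:A}, and also
$\E\cF(y^{(K)}|\wo)\le\cE_K$.

\emph{Proof of \eqref{eq:B}.} For $y'\in\dom f^*$, the definition of $\cF$ and
$\cF(y'|\wo)\ge0$ give
\begin{equation}\label{eq:swap}
 \cF(y^{(K)}|\tilde w)\le\cF(y'|\tilde w)+\cF(y^{(K)}|\wo)
 +\ip{\mA(\tilde x-\xo)}{y'-y^{(K)}}.
\end{equation}
Take $y'=\hat y^{(K-1)}$, for which
$\E(y'-y^{(K)})=(\mI-\mQ^{-1})\E d^{(K-2)}-\mQ^{-1}\E d^{(K-1)}$. By \eqref{eq:key} with
$k=K-2$ and by \eqref{eq:mean},
\[
 \E\cH(w^{(K)}|\tilde w)\le\epsilon(R+\sqrt2R_\sB)+\cE_K
 +\frac{2\epsilon R_\sB}{\sqrt{(1-\gamma)\underline p}}.
\]
This implies \eqref{eq:B}, because $2(2+\sqrt2)<7$.

\emph{Proof of \eqref{eq:C}.} Write $(x,y)=z^{(K-1)}$, $d=d^{(K-1)}$ and
$\hat y=\hat y^{(K)}$. Let $r=-(\delta+\xi)$, where $\delta$ and $\xi$ belong to the
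step from $z^{(K-2)}$ to $z^{(K-1)}$. By \eqref{eq:sub},
\begin{equation}\label{eq:kkt}
 (r+\mA^*d,\,-d)\in\bigl(\partial g(x)+\mA^*\hat y\bigr)\times
 \bigl(\partial f^*(\hat y)-\mA x\bigr).
\end{equation}
The subgradient inequalities yield
$\cG(x|\tilde w)+\cF(\hat y|\tilde w)\le\ip{r+\mA^*d}{x-\tilde x}-\ip{d}{y-\tilde y}-\|d\|^2$.
We add \eqref{eq:swap} with $y'=\hat y$, use $\|\hat y-y^{(K)}\|\le\|d\|$, and take the
supremum over $\sB$:
\[
 G_\sB(w^{(K)})\le\cF(y^{(K)}|\wo)+(\|r\|+3\|d\|)\bigl(\|z^{(K-1)}-\wo\|_*+R_\sB\bigr).
\]
Here $\E\|r\|^2\le2u_{K-2}$ by \eqref{eq:eso}, and $\E\|d\|^2\le u_{K-1}$. By
\eqref{eq:key} with $\tilde w=\wo$,
\[
 \max\{u_{K-2},u_{K-1}\}\le\frac{2\epsilon R}{1-\gamma}=\frac{4R^2}{(1-\gamma)^{3/2}\sqrt K}.
\]
Finally $\E\|z^{(K-1)}-\wo\|_*^2\le R^2/(1-\gamma)$. The Cauchy--Schwarz inequality and
$2(3+\sqrt2)<9$ give \eqref{eq:C}.

\emph{Weak convergence.} We follow the scheme of \cite{CoPe}. By \eqref{eq:sum},
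almost surely $z^{(k+1)}-z^{(k)}\to0$ and $d^{(k)}\to0$. The left side of
\eqref{eq:kkt} then tends to zero. The right side defines a maximally monotone
operator, whose graph is sequentially closed in the weak-strong topology
\cite{BC}. So every weak cluster point of $(z^{(k)})$ is a saddle point.

The countably many values of the chain, together with $\wo$, span a separable
closed subspace. It contains all weak cluster points. For each saddle point $w$ in
this subspace, $W(z^{(k)}-w)$ is a nonnegative supermartingale by
\eqref{eq:descent}. Using a countable dense set of such $w$, we find that almost
surely $W(z^{(k)}-w)$ converges for all of them. Opial's lemma \cite{BC} gives weak
convergence of $z^{(k)}$ to a saddle point, and $w^{(k+1)}-z^{(k)}\to0$.
\end{proof}

\section{Optimality of the Rates}\label{sec:lower}
All examples have $\mT=\mI$, $\mS=\mI$, $f^*=0$ and $\wo=0$, so that
$\cF^p(y^{(0)}|\wo)=0$. As usual for worst-case bounds, the problem depends on $K$,
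while $\gamma$, the $p_i$ and the bounds on $R$ and $R_\sB$ do not.

\subsection{Bregman Distance}
The exponent in \eqref{eq:A} and \eqref{eq:B} is already attained by full sampling.

\begin{proposition}\label{prop:bregman}
Let $\gamma\in(0,1)$. For all large $K$ there is a problem with $n=1$, $p_1=1$,
$\|\mA\|\le\gamma$ and $R\le3e^4$ such that $D_h^q(w^{(K)},\wo)\ge1/(160e^4\sqrt K)$.
\end{proposition}

\begin{proof}
Let $\sX=\sY=L^2([K^{-1/2},2K^{-1/2}])$ with normalized Lebesgue measure, and let
$\mA$ be multiplication by $\sin\theta$. For large $K$ we have
$\|\mA\|\le\min\{\gamma,1/2\}$. Put
\[
 g(x)=\mu\max\{\ip x1-\tfrac12,0\},\qquad\mu=1/(40e^4\sqrt K).
\]
Then $D_h^q(w,0)=g(x)$. With $m=k-K$, the functions
\[
 \check x^{(k)}=(\cos\theta)^m\cos(m\theta),\qquad
 \check y^{(k)}=(\cos\theta)^{m+1}\sin(m\theta)
\]
satisfy $\check y^{(k)}=\check y^{(k-1)}+\mA\check x^{(k)}$ and
$\check x^{(k+1)}=\check x^{(k)}-\mA(\check y^{(k)}+\mA\check x^{(k)})$. For $k\ge1$ they
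are therefore the iterates of \eqref{eq:alg} with $g$ replaced by $0$, started at
$y^{(0)}=\check y^{(0)}$ and $x^{(0)}=\check x^{(1)}+\mA\check y^{(0)}$. We use this starting
point. Since $(\cos\theta)^{-K}\le e^{K\theta^2}\le e^4$, we have $R\le3e^4$.

For $1\le k<K$ the second mean value theorem gives
$|\ip{\check x^{(k)}}1|\le2e^4\sqrt K/(K-k)$. This is at most $1/2$ as long as
$K-k\ge4e^4\sqrt K$. Up to that time $\prox_g$ acts as the identity, so
$x^{(k)}=\check x^{(k)}$. In each of the at most $5e^4\sqrt K$ remaining steps, $\prox_g$
moves its argument by at most $\mu$. By \eqref{eq:nonexp} for the problem with $g=0$,
and \eqref{eq:W} with $\gamma=1/2$,
\[
 \|x^{(K)}-\check x^{(K)}\|\le\sqrt2\cdot5e^4\sqrt K\mu<1/4.
\]
As $\check x^{(K)}=1$, we obtain $g(x^{(K)})\ge\mu/4$.
\end{proof}

\subsection{Primal-Dual Gap}
We now take $g=0$ as well, and $\sB=\{0\}\times\{y:\|y\|\le1\}$. Then
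$G_\sB(w)=\|\mA x\|$.

\begin{theorem}\label{thm:lower}
Let $n\ge3$, $\gamma\in(0,1)$ and $\rho:=(n-2)(1+\gamma^4)/(2n)$. Suppose that
$\beta\in(0,1)$ satisfies
\begin{equation}\label{eq:beta}
 \rho\int_0^1Le^{-Ls}(1-s)^{-\beta}\,ds>1\qquad\text{for some }L>0.
\end{equation}
Then for all large $K$ there are bilinear problems with $p_i=1/n$,
$v_i\le\gamma^2p_i$, $R\le1$ and $R_\sB=\sqrt n$ that have the following properties.
\begin{enumerate}
\item[(i)] With uniform serial sampling of $n$ blocks,
$\E\,G_\sB(w^{(K)})^2\ge4K^{-(1+\beta)/2}$.
\item[(ii)] With the sampling that picks one block, uniformly and independently,
from each of finitely many groups of $n$ blocks,
$\E\,G_\sB(w^{(K)})\ge K^{-(1+\beta)/4}$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:opt}
There is no $\alpha>1/4$ for which the hypotheses of Theorem~\ref{thm:main} imply
$\E G_\sB(w^{(K)})\le CK^{-\alpha}$, even if $C$ may depend arbitrarily on $\gamma$,
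$\underline p$ and upper bounds for $R$, $R_\sB$ and $\cF^p(y^{(0)}|\wo)$.
\end{corollary}

\begin{proof}
Choose $\beta\in(0,1)$ with $(1+\beta)/4<\alpha$. Since $(1-s)^{-\beta}\ge1+\beta s$, the
integral in \eqref{eq:beta} is at least $1-e^{-L}+\beta(1-(1+L)e^{-L})/L$. This
exceeds $1$ for large $L$. As $\rho\to1$ when $n\to\infty$ and $\gamma\to1$, we can fix
$n$ and $\gamma$ such that \eqref{eq:beta} holds. Now apply
Theorem~\ref{thm:lower}(ii).
\end{proof}

\begin{remark}\label{rem:every}
For every $n\ge3$ and $\gamma\in(0,1)$, condition \eqref{eq:beta} holds with $L=1$ and
$\beta=1-\rho/e$. The resulting exponent $\frac12-\frac{\rho}{4e}$ is always below the
deterministic exponent $\frac12$.
\end{remark}

The idea of the construction is as follows. In the mean, SPDHG performs damped
rotations. Part of the energy lost by damping returns as sampling noise, and we
pass a fraction $\rho$ on to new rotations. The phases of a rotation record how long
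it has been running. This lets us choose the damping of the next rotation
according to the time left, so that the energy is focused on times close to $K$.

We first describe the response to the noise. With $p=1/n$, define polynomials by
\[
 \varphi_1(\lambda)=-(1+p)\lambda,\qquad
 \varphi_2=(2-(1+p)\lambda)\varphi_1+\lambda,\qquad
 \varphi_{s+1}=(2-(1+p)\lambda)\varphi_s-(1-\lambda)\varphi_{s-1}\quad(s\ge2).
\]
The next lemma is proved in the appendix.

\begin{lemma}\label{lem:response}
Let $g=0$, $f^*=0$, and use uniform serial sampling. Start from $x^{(0)}=-\mA^*e$ and
$y^{(0)}=pe$ with $e\in\sY$. Put $\Lambda=\mA\mA^*$ and
$\Omega_k=n\mP_{\sS^{(k+1)}}-\mI$. Then
\begin{equation}\label{eq:conv}
 \mA x^{(k+1)}=d^{(k)}=\varphi_{k+1}(\Lambda)e
 +\sum_{j=0}^{k-1}\varphi_{k-j}(\Lambda)\Omega_jd^{(j)}.
\end{equation}
Moreover, for fixed $C$ and as $c\downarrow0$, uniformly in $1\le s\le C/c^2$,
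\begin{equation}\label{eq:asym}
 \varphi_s(c^2)=-\sqrt p\,c\,\bigl(e^{-c^2s/2}\sin(\sqrt p\,cs)+o(1)\bigr).
\end{equation}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
By continuity there are $\beta'\in(0,\beta)$ and $a\in(0,1/2)$ with
\begin{equation}\label{eq:gain}
 \rho\int_a^{1-a}Le^{-Ls}(1-s)^{-\beta'}\,ds>1.
\end{equation}
Fix $0<\varepsilon<(\beta-\beta')/6$ and set
\[
 \eta=K^{1/2+\varepsilon},\qquad b=K^{1/2+2\varepsilon},\qquad\ell=K^{1/2+3\varepsilon}.
\]
All asymptotic statements refer to $K\to\infty$ and are uniform in the variables
$r,s,t,j,\nu$ below.

\medskip\noindent\emph{Step 1: one rotation and its clock.}
For $r\le K$ and $\nu\in[-\pi,\pi]$ let
\[
 c_r(\nu):=\sqrt{\frac L{\max\{r,a\ell/2\}}}+\frac\nu{\sqrt p\,\eta},\qquad
 \pi_r(s,j):=\Bigl|\frac1{2\pi}\int_{-\pi}^\pi
 \varphi_s\bigl(c_r(\nu)^2\bigr)e^{-\ii j\nu}\,d\nu\Bigr|^2.
\]
Put $J_s:=\{j\in\mathbb Z:|\,|j|\eta-s|\le b\}$. We claim that for $a\ell/2\le r\le K$
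and integers $s\in[ar,2r]$,
\begin{equation}\label{eq:clock}
 0\notin J_s,\qquad\sum_{j\in J_s}\pi_r(s,j)=\frac{pL}{2r}\bigl(e^{-Ls/r}+o(1)\bigr).
\end{equation}
The first statement holds because $b=o(s)$. For the second, $\sqrt K=o(\eta)$ gives
$c_r(\nu)=\sqrt{L/r}\,(1+o(1))$. So by \eqref{eq:asym},
\[
 \varphi_s\bigl(c_r(\nu)^2\bigr)=-\sqrt{pL/r}\,\bigl(e^{-Ls/(2r)}F(\nu)+o(1)\bigr),\qquad
 F(\nu):=\sin\bigl(s\sqrt{pL/r}+\nu s/\eta\bigr).
\]
In $L^2(d\nu/2\pi)$ we have $\|F\|^2=\frac12+O(\eta/s)$. The $j$th Fourier coefficient
of $F$ has modulus at most $1/(\pi|\,|j|-s/\eta|)$. The squares of the coefficients
outside $J_s$ thus sum to $O(\eta/b)=o(1)$, and \eqref{eq:clock} follows.

\medskip\noindent\emph{Step 2: the operator.}
We use complex Hilbert spaces, regarded as real ones with the inner product
$\operatorname{Re}\ip\cdot\cdot$. A \emph{word} is a finite, possibly empty, sequence
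\[
 \sigma=(\psi_1,j_1)\cdots(\psi_m,j_m),\qquad\psi_l\in\{1,\dots,n-1\},\quad
 \psi_{l+1}\ne\psi_l,\quad j_l\in\mathbb Z\setminus\{0\}.
\]
Its length is $m$, and its clock reading is $r(\sigma):=K-\eta\sum_l|j_l|$. Let $\sH$
have an orthonormal basis $(e_\sigma)$ indexed by the words. (This is the usual free
product of Hilbert spaces.)

Fix $\psi\in\{1,\dots,n-1\}$. Then $\sH$ is the orthogonal sum of the spaces
\[
 \overline{\operatorname{span}}\bigl(\{e_\sigma\}\cup\{e_{\sigma(\psi,j)}:j\ne0\}\bigr),
\]
where $\sigma$ runs over the words that do not end in a letter $(\psi,\cdot)$.
Identify each of them with $L^2(d\nu/2\pi)$ by $e_\sigma\mapsto1$ and
$e_{\sigma(\psi,j)}\mapsto e^{\ii j\nu}$. Let $\mB_\psi$ act on it as multiplication by
$c_{r(\sigma)}(\nu)$. This defines a self-adjoint operator with $\|\mB_\psi\|=o(1)$. We
call $\psi=1,\dots,n-1$ the \emph{slow} modes. We add one \emph{fast} mode
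\[
 \mB_0:=\gamma(1+p)^{-1/2}\mI,\qquad\text{for which}\quad\varphi_1(\mB_0^2)=-\gamma^2\mI.
\]

Let $\sY_i=\sH$ and $\sX=\sY=\mathbb C^n\otimes\sH$. With $\zeta=e^{2\pi\ii/n}$, let
$\mathbf f_\psi=n^{-1/2}(\zeta^{i\psi})_{i=1}^n$, $\psi\in\mathbb Z_n$, be the Fourier
basis of $\mathbb C^n$. Define the self-adjoint operator $\mA$ by
\[
 \mA(\mathbf f_\psi\otimes v):=\mathbf f_\psi\otimes\mB_\psi v.
\]
Then $\mA_i\mA_i^*=p\sum_\psi\mB_\psi^2$. For large $K$ it follows that
$v_i=\|\mA_i\|^2\le p\,(\gamma^2/(1+p)+o(1))\le\gamma^2p$. We start as in
Lemma~\ref{lem:response} with $e=\mathbf f_1\otimes e_\emptyset$. Then
$R^2=\|\mB_1e_\emptyset\|^2+p\le1$.

\medskip\noindent\emph{Step 3: an orthogonal expansion.}
Let $\mU$ multiply block $i$ by $\zeta^i$, so that
$\mU(\mathbf f_\psi\otimes v)=\mathbf f_{\psi+1}\otimes v$. If $\sS^{(k+1)}=\{i_k\}$, then
$\Omega_k=\sum_{\chi=1}^{n-1}\zeta^{-i_k\chi}\mU^\chi$. Iterating \eqref{eq:conv} writes
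$\mA x^{(K)}$ as a sum of deterministic vectors multiplied by distinct characters
$\prod_k\zeta^{-i_k\chi_k}$. These characters are orthonormal random variables.
Therefore
\begin{equation}\label{eq:chaos}
 \E\|\mA x^{(K)}\|^2=\sum\bigl\|\varphi_{t_N}(\mB^2_{\psi_N})\cdots
 \varphi_{t_1}(\mB^2_{\psi_1})e_\emptyset\bigr\|^2.
\end{equation}
The sum runs over $N\ge1$, over modes $\psi_l\in\mathbb Z_n$ with $\psi_1=1$ and
$\psi_{l+1}\ne\psi_l$, and over durations $t_l\ge1$ with $t_1+\dots+t_N=K$.

We keep only those terms in which the last mode is slow, every visit to the fast
mode has duration $1$, and consecutive modes remain distinct after the fast
visits are deleted. Consider such a term with $m'$ fast visits, and relabel its
slow modes and their durations as $(\psi_1,s_1),\dots,(\psi_m,s_m)$. A polynomial in
$\mB_\psi$ increases the length of a word by at most one, and does so only by
appending a letter $(\psi,j)$. To reach length $m$, each slow factor must append a
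letter. So the coefficient of the term at the word $(\psi_1,j_1)\cdots(\psi_m,j_m)$
is a single product, whose squared modulus is
\[
 \gamma^{4m'}\prod_{l=1}^m\pi_{r_l}(s_l,j_l),\qquad r_l=K-\eta(|j_1|+\dots+|j_{l-1}|).
\]
We discard all other coefficients. After each slow mode there are $n-2$ choices
for the next one, which is reached either directly or through one fast step.
Hence
\begin{equation}\label{eq:EV}
 \E\|\mA x^{(K)}\|^2\ge V(K,K),
\end{equation}
where $V(r,t):=0$ for integers $t\le0$ and, for $t\ge1$,
\begin{equation}\label{eq:V}
\begin{split}
 V(r,t):=\sum_{j\ne0}\pi_r(t,j)+(n-2)\sum_{s\ge1}\sum_{j\ne0}\pi_r(s,j)
 \bigl\{&V(r-|j|\eta,\,t-s)\\
 &+\gamma^4V(r-|j|\eta,\,t-s-1)\bigr\}.
\end{split}
\end{equation}
Here $t$ is the time actually left and $r$ is its estimate by the clock.

\medskip\noindent\emph{Step 4: focusing.}
Call $(r,t)$ \emph{admissible} if $t$ is an integer and
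\[
 a\ell/2\le r\le K,\qquad|t-r|\le\frac2a(b+1)\log\frac Kr.
\]
Then $|t-r|=o(\ell)$, so that $t=r(1+o(1))\ge1$. Let $c_0:=pLe^{-L}/4$. We show by
induction on $t$ that, for large $K$ and all admissible pairs,
\begin{equation}\label{eq:claim}
 V(r,t)\ge c_0\,\ell^{\beta'-1}r^{-\beta'}.
\end{equation}
If $r\le\ell$, the first sum in \eqref{eq:V} and \eqref{eq:clock} give
$V(r,t)\ge c_0/r$, which implies \eqref{eq:claim}.

If $r>\ell$, we keep only the terms of the double sum with $ar\le s\le(1-a)r$ and
$j\in J_s$. For these, $r':=r-|j|\eta$ satisfies $|r'-(r-s)|\le b=o(r)$. Thus
\[
 ar/2\le r'\le(1-a/2)r,\qquad r'=(r-s)(1+o(1)).
\]
For $t'\in\{t-s,t-s-1\}$ we have $|t'-r'|\le|t-r|+b+1$, while
$\log(K/r')\ge\log(K/r)+a/2$. So $(r',t')$ is admissible, and $t'<t$. The induction
hypothesis and \eqref{eq:clock} give
\[
 V(r,t)\ge c_0\,\ell^{\beta'-1}r^{-\beta'}\cdot\frac{(n-2)(1+\gamma^4)p}2
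 \sum_{ar\le s\le(1-a)r}\frac Lr\Bigl(e^{-Ls/r}\bigl(1-\tfrac sr\bigr)^{-\beta'}+o(1)\Bigr).
\]
The fraction in front of the sum equals $\rho$, and the sum is a Riemann sum for
the integral in \eqref{eq:gain}. For large $K$ their product is at least $1$,
uniformly in $r>\ell$. This proves \eqref{eq:claim}.

The pair $(K,K)$ is admissible. By \eqref{eq:EV} and the choice of $\varepsilon$,
\[
 \E\|\mA x^{(K)}\|^2\ge c_0K^{-(1+\beta')/2-3\varepsilon}\ge4K^{-(1+\beta)/2}
\]
for large $K$. This is (i).

\medskip\noindent\emph{Step 5: the first moment.}
Take the direct sum of $M$ copies of this problem. Scale each starting point by
$M^{-1/2}$ and sample the copies independently. The copies have orthogonal primal
spaces, so $p_i$, $v_i$, $R$ and $R_\sB$ are unchanged. Now $\|\mA x^{(K)}\|^2$ is the
average of $M$ independent copies of the bounded random variable in (i). By the
law of large numbers and bounded convergence, $\E\|\mA x^{(K)}\|$ tends to a limit of
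at least $2K^{-(1+\beta)/4}$ as $M\to\infty$. This gives (ii).
\end{proof}

\begin{remark}
The examples of Theorem~\ref{thm:lower} can be made finite-dimensional. Restrict
$\sX$ to the span of the finitely many values of $x^{(k)}$, $k\le K$, restrict $\sY_i$
to the span of the values of $y_i^{(k)}$ and $\mA_ix^{(k)}$, and compress $\mA$. This
changes neither the iterates nor $\|\mA x^{(K)}\|$, and it preserves \eqref{eq:step}.
\end{remark}

\section{Conclusions and Future Work}
Over the class of problems, samplings and step sizes covered by
\cite[Theorem 4.3]{CERS}, the optimal last-iterate exponent of SPDHG is $1/2$ for the
expected Bregman distance and $1/4$ for the expected gap. Randomization preserves
the first of these deterministic exponents and halves the second.

Three finer questions are not settled here. Our lower bound approaches $1/4$ only
as $p_i\to0$ and $\gamma\to1$, and for fixed $p_i=1/n$ and $\gamma$ we only locate the
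exponent between $1/4$ and $(1+\beta)/4$. For serial sampling our lower bound
concerns the root mean square of the gap and not its mean. Finally, we do not
claim that the constants in Theorem~\ref{thm:main} depend optimally on $\gamma$ and
the $p_i$.

\appendix
\section{Postponed Proofs}

\begin{proof}[Proof of Lemma~\ref{lem:step}]
Let $x,y,d$ be any deterministic vectors and $\delta$ any function of $\sS$. Put
$x^+=x+\delta$, $y^+=y+\mP_\sS d$ and $\xi=\mA^*\mQ\mP_\sS d$. Then
\[
 \|x^+\|^2-\|x\|^2=2\ip\delta{x^+}-\|\delta\|^2,\qquad
 \E\|y^+\|_\mQ^2-\|y\|_\mQ^2=2\ip d{y+d}-\|d\|^2,
\]
and $\E\ip\xi{x^+}-\E\ip\xi\delta=\ip{\mA x}d$. Combining these identities gives
\begin{equation}\label{eq:id}
 \E W(x^+,y^+)-W(x,y)=2\E\ip{\delta+\xi+\mA^*y^+}{x^+}+2\ip{d-\mA x}{y+d}-\Delta,
\end{equation}
where $\Delta:=\E\|\delta\|^2+2\E\ip\delta\xi+\|d\|^2$. By \eqref{eq:eso},
\[
 \Delta\ge(1-\gamma)\bigl(\E\|\delta\|^2+\|d\|^2\bigr)=(1-\gamma)\E\|(x^+-x,y^+-y)\|_*^2\ge0.
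\]

Apply \eqref{eq:id} to $z-\tilde w$, with the $d$ and $\delta$ of the step $\cT_\sS z$.
By \eqref{eq:sub},
\[
 \ip{\delta+\xi+\mA^*(y^+-\tilde y)}{x^+-\tilde x}\le-\cG(x^+|\tilde w),\qquad
 \ip{d-\mA(x-\tilde x)}{\hat y-\tilde y}\le-\cF(\hat y|\tilde w).
\]
This proves \eqref{eq:descent}. Next apply \eqref{eq:id} to $z-z'$, with the
differences of the corresponding $d$ and $\delta$. Both inner products are then
nonpositive, by \eqref{eq:sub} and the monotonicity of $\partial g$ and
$\partial f^*$. This proves \eqref{eq:nonexp}.

Finally, let $v=x^{(1)}-\xo$. Since $\xo=\prox_g(\xo-\mA^*\yo)$ and $\prox_g$ is firmly
nonexpansive, $\|v\|^2\le\ip v{x^{(0)}-\xo}-\ip{\mA v}{y^{(0)}-\yo}$. Hence
\[
 \|v\|^2+2\ip{\mA v}{y^{(0)}-\yo}\le2\ip v{x^{(0)}-\xo}-\|v\|^2\le\|x^{(0)}-\xo\|^2,
\]
and $W(z^{(0)}-\wo)\le R^2$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:response}]
The proximal operators are identities, so $d^{(k)}=\mA x^{(k+1)}$. With
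$\omega^{(k)}:=\Omega_kd^{(k)}$ the algorithm gives
\[
 y^{(k+1)}=y^{(k)}+p(d^{(k)}+\omega^{(k)}),\qquad
 d^{(k+1)}=d^{(k)}-\Lambda\bigl(y^{(k)}+(1+p)(d^{(k)}+\omega^{(k)})\bigr).
\]
Our starting point has $y^{(0)}=pe$ and $d^{(0)}=-(1+p)\Lambda e$. So these relations
hold for all $k\in\mathbb Z$ if we set $\omega^{(-1)}=e$ and set all other terms with
a negative index to zero. Eliminating $y$ leaves
\[
 d^{(k+1)}=(2\mI-(1+p)\Lambda)d^{(k)}-(\mI-\Lambda)d^{(k-1)}
 -(1+p)\Lambda\omega^{(k)}+\Lambda\omega^{(k-1)}.
\]
The impulse response of this recursion is $\varphi_s(\Lambda)$, which proves
\eqref{eq:conv}.

Let $\lambda=c^2$ be small. If we put $\varphi_0:=-\lambda/(1-\lambda)$, the homogeneous
recursion for $\varphi_s$ holds for all $s\ge1$. Its characteristic roots are $\mu$
and $\bar\mu$, where
\[
 \mu=1-\tfrac{1+p}2\lambda+\ii\sqrt{p\lambda-\tfrac{(1+p)^2}4\lambda^2},\qquad
 |\mu|^2=1-\lambda,\qquad\arg\mu=\sqrt p\,c+O(c^3).
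\]
Thus $\mu^s=e^{-c^2s/2+\ii\sqrt p\,cs}+O(c)$ for $s\le C/c^2$, and
\[
 \varphi_s=\varphi_0\operatorname{Re}\mu^s
 +\frac{\varphi_1-\varphi_0\operatorname{Re}\mu}{\operatorname{Im}\mu}\operatorname{Im}\mu^s.
\]
Here $\varphi_0=O(c^2)$, $\varphi_1-\varphi_0\operatorname{Re}\mu=-pc^2+O(c^4)$ and
$\operatorname{Im}\mu=\sqrt p\,c+O(c^3)$. This gives \eqref{eq:asym}.
\end{proof}

\end{document}
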